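\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{microtype}

\title{Exact Greedy Permutations: The Cost of the Spread in Euclidean and Doubling Spaces}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Greedy Permutations}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{greedy permutation, farthest-first traversal, Voronoi region, Hopcroft's problem, doubling metric}

\hideLIPIcs
\nolinenumbers

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
A greedy permutation, or farthest-first traversal, orders $n$ points so that each one is as far as possible from its predecessors. In low dimensions it can be computed in $O(n\log\Delta)$ time, where $\Delta$ is the spread, and it can be approximated in $O(n\log n)$ time. We ask whether the exact computation can also be freed from the spread.

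Let $L=\min\{n,1+\log\Delta\}$. In Euclidean space $\R^d$ we give a deterministic algorithm with running time $O(n\log n+nL^{(d-1)/(d+1)+\eps})$. For every spread this is $O(n^{2d/(d+1)+\eps})$, which in the plane is $O(n^{4/3+\eps})$. We also reduce Hopcroft's point--hyperplane incidence problem in $\R^d$ to computing any greedy permutation in $\R^d$. Hence the exponent cannot be lowered without lowering that of Hopcroft's problem. For polyhedral norms, in contrast, near-linear time suffices. Finally, for metrics of bounded doubling dimension we prove an unconditional lower bound of $\Omega(nL)$ distance queries. In that setting the classical algorithms are optimal, and the exact problem takes quadratic time in the worst case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Farthest-first traversal is one of the basic procedures for sampling a metric space: start at any point, and repeatedly select a point that is farthest from those selected so far. The resulting order is called a \emph{greedy permutation}. It first appeared in a heuristic for the traveling salesman problem~\cite{RSL77}. Gonzalez~\cite{Gon85}, and Dyer and Frieze~\cite{DF85}, showed that its first $k$ points give a $2$-approximate $k$-center clustering, for every $k$. Each prefix is also a net, so a single permutation describes the input at all resolutions. Eppstein, Har-Peled and Sidiropoulos~\cite{EHS15} list many applications.

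How much time does it take to compute a greedy permutation of $n$ points in a space of low dimension? The definition gives an algorithm with running time $O(n^2)$. Clarkson~\cite{Cla02} improved it by updating only the Voronoi regions near the newly selected point. Har-Peled and Mendel~\cite{HM06} proved that this method takes $O(n\log\Delta)$ time in any metric of bounded doubling dimension. Here $\Delta$ is the \emph{spread}, the ratio of the largest distance to the smallest one. For exponential spread the bound is again quadratic.

A factor $\log\Delta$ can often be replaced by $\log n$, and for greedy permutations this has been done at the price of a small error. A $(1+1/n^2)$-approximate greedy permutation can be computed in $O(n\log n)$ expected time~\cite{HM06}. Chubet, Sheehy and Sheth~\cite{CSS24} obtain a $(1+1/n)$-approximation deterministically within the same time bound. Since the error is so small, these results are sometimes quoted without it. The exact problem, however, has remained open; the distinction is made explicitly in~\cite{EHS15}, and recently in~\cite{GHSV26}. To our knowledge, the only subquadratic exact bounds independent of the spread are those implied by Chan's data structure~\cite{Chan03} for maintaining the Hausdorff distance of two Euclidean point sets under insertions. In the plane it gives $O(n^{11/6+\eps})$ time.

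In this paper we show that the dependence on the spread is inherent in the exact problem, and we quantify it. Let
\[
L=\min\{n,\,1+\log_2\Delta\}\qquad\text{and}\qquad \gamma=\frac{d-1}{d+1}.
\]
For points in Euclidean space $\R^d$ we compute a greedy permutation deterministically in time $O(n\log n+nL^{\gamma+\eps})$ (Theorem~\ref{thm:euclid}). This is always $O(n^{2d/(d+1)+\eps})$. In the plane it is $O(n^{4/3+\eps})$, and it is $O(n\log n)$ as long as $\log\Delta\le(\log n)^{c}$ for a constant $c<3$. The algorithm keeps the local updates of~\cite{Cla02,HM06}, but it never moves points from one region to another. It describes each region by a constant number of halfspaces, and queries static range searching structures built on blocks of about $L$ points.

The exponent $2d/(d+1)$ is familiar from \emph{Hopcroft's problem}, which asks whether any of $n$ given points lies on any of $n$ given hyperplanes in $\R^d$. It is the best exponent known for that problem on the real RAM~\cite{Cha93,Mat93,CZ22}. Erickson proved a lower bound of $\Omega(n^{4/3})$ for a natural restricted class of algorithms~\cite{Eri96}, and used reductions from Hopcroft's problem as evidence for the hardness of other geometric problems~\cite{Eri95}. We give such a reduction for greedy permutations. It takes linear time, preserves the dimension, and works even if the algorithm may choose the first point and break ties as it wishes.

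The idea of the reduction is that a tiny cluster of points can stay unselected over many scales, while an exact algorithm must examine it at each of them. Suppose that the two selected points closest to the cluster lie on opposite sides of it. Then the points of the cluster that are farthest from both are essentially those closest to their bisector. We construct a point set whose own greedy order presents the input hyperplanes, one after the other, as such bisectors.

This construction needs bisectors of arbitrary orientation. Under a polyhedral norm, such as $\ell_1$ or $\ell_\infty$, only finitely many orientations occur, and our algorithm takes near-linear time for every spread (Theorem~\ref{thm:poly}).

Finally, we consider general doubling metrics, accessed through distance queries. There we prove that $\Omega(nL)$ queries are necessary, even for randomized algorithms and even for metrics that embed in the real line with constant distortion (Theorem~\ref{thm:doubling}). Thus the bounds $O(n^2)$ and $O(n\log\Delta)$ are optimal, and the error in~\cite{HM06,CSS24} cannot be avoided. This lower bound is unconditional, whereas the Euclidean one is relative to Hopcroft's problem.

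\section{Preliminaries and definitions}
\label{sec:prels}

Let $P$ be a set of $n\ge2$ points in a metric space. For an ordering $(p_1,\dots,p_n)$ of $P$, let $C_i=\{p_1,\dots,p_i\}$ be the set of \emph{centers} after step $i$, and for $i\ge 2$ let $\rho_i=\dist(p_i,C_{i-1})$. The ordering is a \emph{greedy permutation} if
\[
\rho_i=\max_{p\in P}\dist(p,C_{i-1})\qquad\text{for } i=2,\dots,n.
\]
Our algorithms accept any prescribed first point. Our lower bounds apply to algorithms that may return any greedy permutation. The following standard facts are immediate from the definition.

\begin{observation}
\label{obs:net}
In a greedy permutation, $\rho_2\ge\dots\ge\rho_n$. For $i\ge 2$, any two points of $C_i$ are at distance at least $\rho_i$, and every point of $P$ is within distance $\rho_i$ of $C_{i-1}$.
\end{observation}

A subset $Q\subseteq P$ is \emph{isolated} if $\dist(Q,P\setminus Q)>\diam(Q)$.

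\begin{observation}
\label{obs:isolated}
If $Q$ is isolated, then the restriction to $Q$ of a greedy permutation of $P$ is a greedy permutation of $Q$.
\end{observation}

\begin{proof}
Once $Q$ contains a center, every point of $Q$ has its nearest center in $Q$. A point of $Q$ selected afterwards maximizes the distance to the nearest center over $P$, hence also over $Q$.
\end{proof}

A metric has \emph{doubling dimension} at most $\lambda$ if every ball can be covered by $2^\lambda$ balls of half the radius. For points in $\R^d$ we use the real RAM, and $d\ge2$ is a constant. We write $|\cdot|$ for the Euclidean norm, $e_1,\dots,e_d$ for the standard basis, and $K(x,r)=x+[-r,r]^d$ for a cube centered at $x$. The number $\eps>0$ is an arbitrarily small constant, on which hidden constants may depend.

We use four known tools, all of them deterministic. Simplices are relatively open, and they may be unbounded or of lower dimension. A hyperplane \emph{crosses} a simplex if it intersects the simplex without containing it. In (T1) and (T2), $\nu$ is a constant of our choice, and $c_d$ depends only on~$d$.

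\begin{description}
\item[(T1) Simplicial partitions~\cite{Mat92}.]
A set of $u\ge2\nu$ points in $\R^d$ can be partitioned, in $O(u\log u)$ time, into $O(\nu)$ classes of at most $2u/\nu$ points each. Every class is enclosed in a simplex, and any hyperplane crosses at most $c_d\nu^{1-1/d}$ of these simplices.

\item[(T2) Cuttings~\cite{Cha93}.]
Given $u$ hyperplanes, we can cover $\R^d$, in $O(u)$ time, by at most $c_d\nu^d$ simplices, each crossed by at most $u/\nu$ of the hyperplanes.

\item[(T3) Farthest neighbors~\cite{AM93}.]
Let $h=\lceil d/2\rceil$ and $u\le M\le u^h$. A set of $u$ points in $\R^d$ can be preprocessed in $O(M^{1+\eps})$ time so that a point farthest from a query point is found in $O(u^{1+\eps}/M^{1/h})$ time.

\item[(T4) Balanced box-decomposition trees~\cite{AMNSW98,AM00}.]
For $P\subset\R^d$ we can build, in $O(n\log n)$ time, a binary tree of size $O(n)$ and height $O(\log n)$ with the following properties. Each node has a closed \emph{cell} of constant complexity and a subset of $P$ contained in that cell. The root has all of $P$, and a leaf has at most one point. The children of a node subdivide its cell and partition its points. Along any downward path, the number of points drops to at most two thirds within $O(1)$ levels. Finally, among any cells with disjoint interiors and diameter at least $r$, only $O(1)$ intersect a given cube of side $O(r)$.
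\end{description}

\section{Defining discrete Voronoi regions locally}
\label{sec:local}

In this section $P\subset\R^d$, and distances are measured in any fixed norm $\|\cdot\|$, scaled so that $\|x\|_\infty\le\|x\|$. For two points $c,c'$, let
\[
H(c,c')=\{x\in\R^d : \|x-c\|\le\|x-c'\|\}.
\]
The \emph{discrete Voronoi region} of a center $c\in C_i$ is
\[
V_i(c)=P\cap\bigcap_{c'\in C_i}H(c,c').
\]
A point with several nearest centers belongs to all of their regions. A valid choice for $p_{i+1}$ is obtained by maximizing $\|p-c\|$ over all $c\in C_i$ and $p\in V_i(c)$.

\begin{definition}
\label{def:local}
Let $i\ge2$ and $c\in C_i$. The \emph{neighbors} of $c$ are the centers in $N_i(c)=C_i\cap K(c,2\rho_i)$, including $c$ itself. The \emph{local region} of $c$ is
\[
\Lambda_i(c)=K(c,\rho_i)\cap\bigcap_{c'\in N_i(c)}H(c,c').
\]
\end{definition}

The next lemma is the packing argument of~\cite{HM06}, in the form that we need.

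\begin{lemma}
\label{lem:local}
For $i\ge2$ and $c\in C_i$ the following hold:
\begin{enumerate}
\item $|N_i(c)|=O(1)$;
\item $V_i(c)=P\cap\Lambda_i(c)$;
\item if $c\notin N_i(p_i)$, then $V_i(c)=V_{i-1}(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs:net}, the neighbors of $c$ are pairwise at distance at least $\rho_i$. They lie in a cube of side $4\rho_i$, which gives item~1.

A point of $V_i(c)$ is within distance $\rho_i$ of $c$, so it lies in $\Lambda_i(c)$. Conversely, let $p\in P\cap\Lambda_i(c)$, and let $c'$ be a center of $C_i$ nearest to $p$. Then $\|p-c'\|\le\rho_i$ and $p\in K(c,\rho_i)$, so $c'\in N_i(c)$. Hence $\|p-c\|\le\|p-c'\|$, that is, $p\in V_i(c)$.

For item~3, suppose that a point $p$ leaves the region of $c$ at step $i$. Then $\|p-p_i\|<\|p-c\|\le\rho_i$. Thus $\|c-p_i\|<2\rho_i$, and $c\in N_i(p_i)$.
\end{proof}

A \emph{local query} on a subset $S\subseteq P$ receives $c$, $\rho_i$ and $N_i(c)$. It returns a point of $S\cap\Lambda_i(c)$ farthest from $c$, or reports that this set is empty. We now reduce the whole computation to a linear number of local queries on small, fixed subsets.

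\begin{theorem}
\label{thm:blocks}
In $O(n\log n)$ time we can partition $P$ into \emph{blocks} of $O(L)$ points each, such that a greedy permutation of $P$ can be computed by $O(n)$ local queries on single blocks and $O(n\log n)$ additional time.
\end{theorem}

\begin{proof}
The closest pair~\cite{BS76} and the bounding box of $P$ determine $\Delta$ up to a constant factor. With at most $n$ doublings we then obtain an integer $\ell=\Theta(L)$ such that $1\le\ell\le n$.

Build the tree of (T4). The blocks are the highest nodes that have at most $\ell$ points. There are $O(n/\ell)$ of them, for the following reason. For any $x\ge1$, a downward path contains $O(1)$ nodes whose number of points is in $[x,3x/2)$, so the tree has $O(n/x)$ such nodes. Summing over $x=(3/2)^j\ell$, $j\ge0$, shows that $O(n/\ell)$ nodes have more than $\ell$ points. Every block is the root or a child of one of these.

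For each center $c$ we store a point of its region farthest from $c$, and we keep these points in a max-heap keyed by their distance from $c$. The entry of $p_1$ is found by scanning $P$. At step $i\ge2$, the top of the heap gives $p_i$ and $\rho_i$. By Lemma~\ref{lem:local}, we only need to compute new entries for the $O(1)$ centers $c\in N_i(p_i)$. For each of them we list $N_i(c)$, find the blocks whose cells intersect $K(c,\rho_i)$, and perform a local query on each of these blocks. By item~2 of the lemma, the farthest of the answers is a correct entry for $c$.

To list neighbors, we mark the $O(\log n)$ nodes that have $p_i$ among their points when $p_i$ is selected. Then $N_i(c)$ is found by descending from the root through the marked nodes whose cells intersect $K(c,2\rho_i)$. Consider the nodes visited at one depth. By (T4), $O(1)$ of them have cells of diameter at least $\rho_i$. Each of the others has a center within distance $O(\rho_i)$ of $c$, and these centers are distinct. By Observation~\ref{obs:net}, there are $O(1)$ such centers. The search therefore takes $O(\log n)$ time.

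The blocks whose cells intersect $K(c,\rho_i)$ are found by descending through all nodes whose cells intersect this cube, stopping at blocks. Every visited node is an ancestor of a reported block or is itself reported. Thus the search takes $O(\log n)$ time per local query.

It remains to count the local queries. Call a query at step $i$ \emph{large} if the cell of its block has diameter at least $\rho_i$, and \emph{small} otherwise. By (T4), each step makes $O(1)$ large queries. To count the small ones, divide the steps into \emph{phases}: phase $j\ge0$ consists of the steps with $2^{-j-1}\rho_2<\rho_i\le2^{-j}\rho_2$. At most $L$ phases are non-empty. Fix a block, a point $z$ of its cell, and a phase $j$. If step $i$ of this phase makes a small query on the block, then $\|p_i-z\|=O(2^{-j}\rho_2)$. The centers selected in the phase are pairwise at distance greater than $2^{-j-1}\rho_2$, so there are $O(1)$ such steps. Each of them queries the block $O(1)$ times. Hence the total number of small queries is $O(L\cdot n/\ell)=O(n)$.
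\end{proof}

Answering each local query by a scan of the block recovers the known bound $O(n\log n+nL)$. Since the blocks never change, we can preprocess them instead.

\section{The greedy permutation of a Euclidean point set}
\label{sec:euclid}

We now use the Euclidean norm. An \emph{instance of Hopcroft's problem} of size $m$ consists of $m$ distinct points and $m$ hyperplanes in $\R^d$, given by integer coordinates and coefficients. We denote by $U\ge2$ an integer bound on their absolute values. The instance is \emph{positive} if some point lies on some hyperplane. Recall that $\gamma=(d-1)/(d+1)$, so $1+\gamma=2d/(d+1)$.

\begin{theorem}
\label{thm:euclid}
For every fixed $d\ge2$ the following hold in Euclidean space $\R^d$:
\begin{enumerate}
\item A greedy permutation of $n$ points can be computed deterministically in time
\[
O(n\log n+nL^{\gamma+\eps}),
\]
and thus in time $O(n^{2d/(d+1)+\eps})$.
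\item Given $k$ instances of Hopcroft's problem of size $m$, we can construct, with $O(km)$ rational arithmetic operations and comparisons, a set of $8km$ points of spread at most $k\,10^m\,U^{O(1)}$. The answers to all $k$ instances can be read in linear time from any greedy permutation of this set.
\end{enumerate}
\end{theorem}

We start with item~1. A Euclidean local region is the intersection of $O(1)$ closed halfspaces, so local queries can be answered by a multi-level range searching structure. The construction follows the usual pattern~\cite{CSW92,Mat93}. We include it to verify that the last level, which searches for a farthest point, does not increase the exponent.

\begin{lemma}
\label{lem:query}
Let $\kappa$ be a constant. A set $S$ of $t$ points in $\R^d$ can be preprocessed in $O(t^{1+\gamma+\eps})$ time for the following queries, which take $O(t^{\gamma+\eps})$ time: given a point $c$ and at most $\kappa$ closed halfspaces, find a point of $S$ in their intersection that is farthest from $c$, if there is any.
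\end{lemma}

\begin{proof}
In this proof $O^*(\cdot)$ hides a factor $t^{\eps'}$, where $\eps'>0$ can be made arbitrarily small by choosing $\nu$ large and the parameter $\eps$ of (T3) small.

We first describe a structure $D_j$ that answers queries with $j$ halfspaces on a set of $u\le t$ points. It is built in $O^*(u^d)$ time and has query time $O^*(1)$. For $j=0$ it is the structure of (T3) with $M=u^h$. Let $j\ge1$. The hyperplane bounding the $j$-th halfspace is the graph of a function in at least one of the $d$ coordinate directions. We build one copy of $D_j$ for each direction, so we may assume that it is non-vertical.

Dualize the $u$ points to hyperplanes and apply (T2). For each simplex of the cutting, consider the points whose dual hyperplanes pass above it, contain it, or pass below it. Build $D_{j-1}$ on each of these three sets, and continue the construction recursively on the remaining at most $u/\nu$ points. Sets of constant size are simply stored. A query finds a simplex that contains the dual point of the $j$-th bounding hyperplane. Each of the three sets lies entirely inside or entirely outside the $j$-th halfspace. The query searches those inside with the other $j-1$ halfspaces, and recurses on the remaining points. The construction time $B_j$ and the query time $T_j$ satisfy
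\begin{align*}
B_j(u)&\le c_d\nu^d B_j(u/\nu)+O(B_{j-1}(u)+u),\\
T_j(u)&\le T_j(u/\nu)+O(T_{j-1}(u)+1).
\end{align*}
Since $h\le d$, induction on $j$ gives the stated bounds.

Now let $s=\lceil t^{1/(d+1)}\rceil$. We may assume $s\ge2\nu$, as otherwise $t=O(1)$. Apply (T1) recursively to $S$, stopping at classes of at most $s$ points. At every leaf of the resulting tree build $D_\kappa$. For a leaf with $u\le s$ points this takes $O^*(u^d)=O^*(us^{d-1})$ time. In addition, at every node with $u$ points, build the structure of (T3) with $M=u\min\{u,s\}^{h-1}$. This takes $O^*(us^{d-1})$ time, and its query time is
\[
O^*\bigl(1+(u/s)^{1-1/h}\bigr)=O^*\bigl(1+(u/s)^{1-1/d}\bigr).
\]
Every point belongs to $O(\log t)$ nodes, so the total construction time is $O^*(ts^{d-1})=O^*(t^{1+\gamma})$.

At an internal node, a query recurses into the children whose simplices are crossed by a bounding hyperplane. The simplex of any other child is contained in the query region or is disjoint from it. In the former case we use the child's structure (T3). At a leaf we use $D_\kappa$, repeating a halfspace if fewer than $\kappa$ are given. Thus the query time satisfies $T(u)=O^*(1)$ for $u\le s$, and
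\[
T(u)\le\kappa c_d\nu^{1-1/d}\,T(2u/\nu)+O^*\bigl((u/s)^{1-1/d}\bigr)\qquad\text{for }u>s.
\]
Level $j$ of this recurrence contributes $O^*((2\kappa c_d)^j(t/s)^{1-1/d})$, and $j\le 1+\log_{\nu/2}t$. For large $\nu$ the total is $O^*((t/s)^{1-1/d})=O^*(t^\gamma)$.
\end{proof}

We apply Lemma~\ref{lem:query} to every block of Theorem~\ref{thm:blocks}. The blocks partition $P$ and have $O(L)$ points each, so preprocessing takes $O(nL^{\gamma+\eps})$ time. The $O(n)$ local queries take the same time. This proves item~1 of Theorem~\ref{thm:euclid}.

\subsection{The relation to Hopcroft's problem}
\label{sec:hopcroft}

To prove item~2, we first make the hyperplanes of an instance nearly parallel.

\begin{lemma}
\label{lem:normal}
An instance of size $m$ can be transformed in $O(m)$ operations, by an invertible affine map, into a set $X$ of integer points and hyperplanes $h_i=\{x:\ip{u_i}{x}=\beta_i\}$, $1\le i\le m$, with the following properties, for an explicit integer $B=U^{O(1)}$:
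\begin{enumerate}
\item the first coordinate of $u_i$ is $1$, and $|u_i-e_1|\le1/200$;
\item every $x\in X$ has a positive second coordinate, $|x|\le B$, and $|\beta_i|\le B$;
\item if $x\in X$ is not on $h_i$, then $|\ip{u_i}{x}-\beta_i|\ge1/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $x_1=y_1$ and $x_j=y_j+(U+1)^{j-1}y_1$ for $j\ge2$. Points and equations remain integral. A normal vector $(n_1,\dots,n_d)$ keeps its last $d-1$ entries, and its first entry becomes $n_1'=\sum_j n_j(U+1)^{j-1}$. This is not zero, because the last non-zero term is larger in absolute value than the sum of the earlier ones.

Next translate by an integer multiple of $e_2$ so that all second coordinates are positive, and multiply the last $d-1$ coordinates by $200dU$. Finally divide each equation by its $n_1'$. For $j\ge2$ the $j$-th entry of the normal is now $n_j/(200dUn_1')$, which gives item~1. The values $\ip{u_i}{x}-\beta_i$ are integer multiples of $1/n_1'$. All numbers involved have absolute value $U^{O(1)}$, which gives items~2 and~3.
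\end{proof}

\begin{definition}
\label{def:gadget}
Given an instance as in Lemma~\ref{lem:normal}, let $r_i=10^{-i}$, $\tau=r_m/(1000B^3)$, $o_i=\tau\beta_ie_1$, and $g=e_1+3e_2$. For $1\le i\le m$, \emph{stage $i$} consists of the three points
\[
a_i=o_i+r_iu_i,\qquad b_i=o_i-r_iu_i,\qquad w_i=o_i+\frac{r_i}{5}\ip{u_i}{g}\,g .
\]
The \emph{cluster} is the set $\tau X$. We denote by $Q$ the union of the cluster and all stages, and by $Q_i$ the union of the cluster and the stages $j>i$.
\end{definition}

The bisector of $a_i$ and $b_i$ is the scaled hyperplane $\tau h_i$. The point $w_i$ lies on the sphere around $a_i$ through $o_i$, and it serves as a threshold: a cluster point is selected before $w_i$ only if it lies on the bisector. Selecting $w_i$ also ensures that the traversal continues with $b_{i+1}$.

For the estimates we compare each stage with the \emph{ideal} points $\hat a_i=r_ie_1$, $\hat b_i=-r_ie_1$, and $\hat w_i=r_ig/5$. Note that $|g|^2=10$, so $0.63r_i<|\hat w_i|<0.64r_i$.

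\begin{observation}
\label{obs:ideal}
The cluster points and the points $o_i$ have norm at most $r_m/1000$. Each point of stage $i$ is within distance $0.02r_i$ of its ideal point. Consequently,
\[
0.98r_i\le|a_i|,|b_i|\le1.02r_i,\qquad 0.61r_i\le|w_i|\le0.66r_i,\qquad |q|\le0.11r_i\ \text{ for } q\in Q_i .
\]
\end{observation}

\begin{proof}
The first claim holds because $\tau B\le r_m/1000$. The displacement of $a_i$ and of $b_i$ is at most $|o_i|+r_i/200$. That of $w_i$ is at most $|o_i|+(r_i/5)\,|u_i-e_1|\,|g|^2\le0.011r_i$.
\end{proof}

\begin{lemma}
\label{lem:order}
Consider a greedy permutation of $Q$ that starts at $b_1$. Some cluster point precedes $w_m$ if and only if the instance is positive.
\end{lemma}

\begin{proof}
Suppose that the current centers are $b_i$ and the points of the stages $j<i$, as is initially the case for $i=1$. We prove three claims:
\begin{enumerate}
\item the next point is $a_i$;
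\item the point after $a_i$ is a cluster point if $X\cap h_i\neq\emptyset$, and it is $w_i$ otherwise;
\item in the latter case, if $i<m$, the point after $w_i$ is $b_{i+1}$.
\end{enumerate}
The lemma then follows by induction on $i$. All numerical bounds below come from Observation~\ref{obs:ideal}.

The unselected points have norm at most $1.02r_i$, so they are within distance $2.04r_i$ of $b_i$. The points of earlier stages have norm at least $6.1r_i$. They are therefore never nearest to an unselected point, and we can ignore them.

For claim~1, we have $|a_i-b_i|=2r_i|u_i|\ge2r_i$. Every other unselected point has norm at most $0.66r_i$, so it is within distance $1.68r_i$ of $b_i$.

For claim~2, the squared distance from a point $q$ to $\{a_i,b_i\}$ equals $r_i^2|u_i|^2+\varphi(q)$, where
\[
\varphi(q)=|q-o_i|^2-2r_i\,\bigl|\ip{q-o_i}{u_i}\bigr| .
\]
The next point maximizes $\varphi$ over $\{w_i\}\cup Q_i$. There are four kinds of candidates.
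\begin{itemize}
\item Let $q=w_i$. With $\sigma=r_i\ip{u_i}{g}/5$ we have $q-o_i=\sigma g$. Thus $\varphi(w_i)=10\sigma^2-10\sigma^2=0$.

\item Let $q$ belong to a stage $j>i$. Then $q-o_i$ is within distance $0.021r_j$ of the ideal point of $q$. So its norm is at most $1.03r_j$, and its first coordinate has absolute value at least $0.179r_j$. It follows that $|\ip{q-o_i}{u_i}|\ge0.179r_j-1.03r_j/200\ge0.17r_j$. Since $r_i\ge10r_j$, we get $\varphi(q)\le1.07r_j^2-0.34r_ir_j<0$.

\item Let $q=\tau x$ with $x\in X\setminus h_i$. Then $\ip{q-o_i}{u_i}=\tau(\ip{u_i}{x}-\beta_i)$ has absolute value at least $\tau/B$, and $|q-o_i|\le2\tau B$. Thus
\[
\varphi(q)\le4\tau^2B^2-\frac{2r_i\tau}{B}=\frac{\tau}{B}\Bigl(\frac{r_m}{250}-2r_i\Bigr)<0 .
\]

\item Let $q=\tau x$ with $x\in X\cap h_i$. Then $\varphi(q)=|q-o_i|^2$. This is positive, because the second coordinate of $q$ is positive and that of $o_i$ is zero.
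\end{itemize}
This proves claim~2.

For claim~3, the unselected points are those of $Q_i$. They are within distance $0.77r_i$ of $w_i$, and at distance at least $0.87r_i$ from $a_i$ and $b_i$. Hence the next point maximizes
\[
\psi(q)=|q-w_i|^2-|w_i|^2=|q|^2-2\ip{q}{w_i}
\]
over $Q_i$. Let $\mu=r_ir_{i+1}$, so that $r_{i+1}^2=0.1\mu$. If $q$ belongs to stage $i+1$ and $\hat q$ is its ideal point, then $|q|^2\le0.11\mu$ and
\[
\bigl|\ip{q}{w_i}-\ip{\hat q}{\hat w_i}\bigr|\le|q-\hat q|\,|w_i|+|\hat q|\,|w_i-\hat w_i|\le0.04\mu .
\]
For $q=b_{i+1},a_{i+1},w_{i+1}$, the product $\ip{\hat q}{\hat w_i}$ equals $-0.2\mu$, $0.2\mu$, $0.4\mu$, respectively. Therefore $\psi(b_{i+1})\ge0.32\mu$, whereas $\psi(a_{i+1})$ and $\psi(w_{i+1})$ are negative. Every other candidate $q$ lies in $Q_{i+1}$, and so
\[
\psi(q)\le(0.11r_{i+1})^2+2\cdot0.11\cdot0.66\,\mu<0.15\mu .
\]
Thus $b_{i+1}$ is selected.
\end{proof}

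A mirror image of $Q$ removes the assumption on the first point. Let $Q'=\{10e_1-q:q\in Q\}$.

\begin{lemma}
\label{lem:start}
The answer to the instance can be read in linear time from any greedy permutation of $Q\cup Q'$.
\end{lemma}

\begin{proof}
The isometry $x\mapsto10e_1-x$ exchanges $Q$ and $Q'$. By symmetry we may assume that the first point $z$ lies in $Q'$. All points of $Q$ have norm at most $0.11$. Hence $Q$ is isolated, and the second point of the permutation lies in $Q$. The first coordinate of $b_1$ is at most $-0.098$, and that of any other point $q\in Q$ is at least $-0.011$. Since $|z-10e_1|\le0.11$, we get
\[
|z-b_1|^2-|z-q|^2=2\ip{z}{q-b_1}+|b_1|^2-|q|^2\ge20\cdot0.08-2\cdot0.11\cdot0.22-0.11^2>0 .
\]
So the second point is $b_1$. By Observation~\ref{obs:isolated}, the restriction to $Q$ is a greedy permutation starting at $b_1$, and Lemma~\ref{lem:order} applies.
\end{proof}

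The set $Q\cup Q'$ has $8m$ points and diameter less than $11$, and it is constructed in $O(m)$ operations. Any two of its points are at distance at least $\tau$. For two cluster points this holds because $X$ is integral, and for the other pairs it follows from Observation~\ref{obs:ideal}. Given $k$ instances, we construct this set for each of them and translate the $j$-th set by $100j\,e_1$. The union has spread $O(k/\tau)\le k\,10^m\,U^{O(1)}$. Each of the $k$ sets is isolated in the union, so Observation~\ref{obs:isolated} and Lemma~\ref{lem:start} give all the answers. This completes the proof of Theorem~\ref{thm:euclid}.

\begin{corollary}
\label{cor:hopcroft}
If some greedy permutation of any $n$ points in Euclidean space $\R^d$ can be computed in time $T(n)$ on the real RAM, then every instance of Hopcroft's problem of size $m$ in $\R^d$ can be solved in time $T(8m)+O(m)$ on the real RAM.
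\end{corollary}

The two items of Theorem~\ref{thm:euclid} also match for intermediate spreads. If $k,U\le2^{O(m)}$, the set of item~2 has $n=8km$ points and $L=O(m)$. For a constant $0<\delta<\gamma$, an algorithm with running time $O(n\log n+nL^{\gamma-\delta})$ would then solve $k$ unrelated instances of size $m$ in time $O(m\log(km)+m^{2d/(d+1)-\delta})$ per instance.

The coordinates in Definition~\ref{def:gadget} may have $\Theta(m)$ digits. With one more dimension and a prescribed first point, floating-point descriptions are enough. Replace each input point $x$ by $(x,1)\in\R^{d+1}$, and each hyperplane by the corresponding hyperplane through the origin. Omit the translation in Lemma~\ref{lem:normal}, and let $B$ be a power of ten. Then $o_i=0$ for all $i$. Positivity of the second coordinate was used only to ensure $\tau x\ne o_i$, which still holds, so Lemma~\ref{lem:order} remains valid. Every coordinate of $Q$ is now a rational number of $O(\log U)$ bits multiplied by $10^{-j}$, where $0\le j\le m+O(\log U)$.

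\section{Extending to polyhedral norms}
\label{sec:poly}

A norm is \emph{polyhedral} if $\|x\|=\max_{f\in F}\ip{f}{x}$ for a finite set $F\subset\R^d$, which we regard as fixed. Theorem~\ref{thm:blocks} applies to such norms, and local queries become orthogonal range queries.

\begin{theorem}
\label{thm:poly}
Under a fixed polyhedral norm, a greedy permutation of $n$ points in $\R^d$ can be computed deterministically in time $O(n\log n+n\log^{O(1)}L)$.
\end{theorem}

\begin{proof}
Consider a local query for a center $c$. Choose a vector $f\in F$, and a vector $f_{c'}\in F$ for each $c'\in N_i(c)$. There are $O(1)$ such choices. For each choice, consider the points $p\in K(c,\rho_i)$ that satisfy
\begin{align*}
\ip{f}{p-c}&\ge\ip{f'}{p-c} &&\text{for all } f'\in F,\\
\ip{f}{p-c}&\le\ip{f_{c'}}{p-c'} &&\text{for all } c'\in N_i(c).
\end{align*}
The first line says that $\|p-c\|=\ip{f}{p-c}$. Given this, the second line holds for some choice of the vectors $f_{c'}$ if and only if $\|p-c\|\le\|p-c'\|$ for all neighbors $c'$. Hence the union of these sets over all choices is $\Lambda_i(c)$. On each of them, maximizing the distance from $c$ means maximizing $\ip{f}{p}$.

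Every constraint bounds either a coordinate of $p$ or one of the values $\ip{f_1-f_2}{p}$ with $f_1,f_2\in F$. Map each point to the vector of all these values. This vector has constant length and does not depend on the query. A local query then consists of $O(1)$ orthogonal range queries, each asking for a point of maximum weight under one of the $|F|$ weight functions $p\mapsto\ip{f}{p}$. For a block of $t\ge2$ points, range trees~\cite{BCKO08} answer these in $\log^{O(1)}t$ time after $t\log^{O(1)}t$ preprocessing. The claim follows from Theorem~\ref{thm:blocks}.
\end{proof}

\section{Counting distance queries in a doubling metric}
\label{sec:doubling}

The algorithms of~\cite{Gon85,Cla02,HM06,CSS24} access their input only by querying distances. In this model the incidences of Section~\ref{sec:hopcroft} can be replaced by arbitrary bits, hidden in the distances between the stages and the cluster. The reduction then becomes an unconditional lower bound.

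\begin{theorem}
\label{thm:doubling}
For all integers $k,m\ge1$ there is a family of metrics on $n=2k(2m+1)$ points with the following properties:
\begin{enumerate}
\item each metric has spread $O(n4^m)$ and embeds in the real line with distortion at most $20$, so its doubling dimension is $O(1)$;
\item any randomized algorithm that returns a greedy permutation with probability at least $2/3$ on each metric of the family makes $\Omega(nm)$ distance queries in expectation on one of them.
\end{enumerate}
\end{theorem}

We first define the family. It is indexed by $k$ matrices in $\{0,1\}^{m\times m}$. The points are divided into \emph{groups} $G_1,\dots,G_{2k}$, and each matrix is assigned to two groups. A group consists of \emph{stage points} $y_1,\dots,y_{m+1}$ and \emph{cluster points} $x_1,\dots,x_m$. We call $y_1$ the \emph{head} of the group.

Let $R_i=m4^{m+1-i}$ for $0\le i\le m+1$. The distance between distinct points $p,q$ is
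\[
\dist(p,q)=D(p,q)+2+\theta(p,q),
\]
where the symmetric functions $D$ and $\theta$ are given in the following table. The first five rows concern a single group, whose matrix is $A$.
\[
\begin{array}{l|l|l}
p,\ q & D(p,q) & \theta(p,q)\\ \hline
y_i,\ y_{i+1} & R_i & 1\\
y_i,\ y_j\quad(j>i+1) & R_i & 0\\
y_i,\ x_j\quad(i\le m) & R_i & 2A_{ij}\\
y_{m+1},\ x_j & R_{m+1} & 0\\
x_i,\ x_j & |i-j| & 0\\
p\in G_a,\ q\in G_b\quad(a\ne b) & R_0\,|a-b| & \text{the number of heads among } p,q
\end{array}
\]

\begin{lemma}
\label{lem:metric}
The function $\dist$ is a metric, and it satisfies item~1 of Theorem~\ref{thm:doubling}.
\end{lemma}

\begin{proof}
We first check the triangle inequality for $D$. For three cluster points of one group, and for points of three different groups, it is the triangle inequality on a line. For every other triple the two largest values of $D$ are equal. The function $2+\theta$ also satisfies the triangle inequality, since its values on distinct points lie in $[2,4]$. Hence the sum is a metric. Its values lie between $3$ and $2kR_0+4$, which gives the bound on the spread.

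Map the points $x_j$ and $y_i$ of $G_a$ to the real numbers $aR_0+j$ and $aR_0-R_i$, respectively. The image of $y_i$ is at distance between $3R_i/4$ and $2R_i$ from the image of any later stage point or cluster point of its group. The image of a group has diameter $R_1+m\le R_0/2$. Thus the images of any two points $p,q$ are at distance between $D(p,q)/2$ and $2D(p,q)$. Since $D\ge1$ on distinct points, we also have $D\le\dist\le5D$. So the distortion is at most $20$.
\end{proof}

\begin{lemma}
\label{lem:bits}
Consider any greedy permutation, and a group that does not contain its first point. The matrix of this group is zero if and only if all stage points of the group precede all of its cluster points.
\end{lemma}

\begin{proof}
Every point outside the group is farther from the head, by exactly $1$, than from any other point of the group. Hence the head is the first point selected from the group. The group is isolated, because $R_0+2>R_1+4$. By Observation~\ref{obs:isolated}, we may consider it on its own.

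Suppose that its centers are $y_1,\dots,y_i$, where $i\le m$. An unselected point $q$ is at distance $R_i+2+\theta(y_i,q)\le R_i+4$ from $y_i$, and at distance at least $4R_i+2$ from any earlier center. So the next point maximizes $\theta(y_i,q)$. It is a cluster point if row $i$ of the matrix contains a~$1$, and it is $y_{i+1}$ otherwise. The lemma follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Item~1 is Lemma~\ref{lem:metric}. For item~2, note that each matrix is assigned to at least one group that does not contain the first point. By Lemma~\ref{lem:bits}, no permutation is greedy both for the all-zero input and for an input that has a non-zero entry.

A distance query depends on at most one of the $km^2$ matrix entries; we say that it \emph{reads} that entry. Fix an entry. Run the algorithm, with the same random choices, on the all-zero input and on the input in which only this entry is $1$. Both runs are correct with probability at least $1/3$. In that event their outputs differ, so the first run must read the entry. Summing over all entries, the expected number of queries on the all-zero input is at least $km^2/3=\Omega(nm)$.
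\end{proof}

For $m\ge\log_2n$, the metrics of Theorem~\ref{thm:doubling} have $\log\Delta=O(m)$. For $k=1$ they have $m=\Theta(n)$. Combining this with the upper bounds of~\cite{Gon85,HM06} gives the following.

\begin{corollary}
\label{cor:doubling}
There are constants $\lambda$ and $c$ such that, for $\Delta\ge n^c$, the worst-case number of distance queries needed to compute a greedy permutation of $n$ points of doubling dimension at most $\lambda$ and spread at most $\Delta$ is $\Theta(n\min\{n,\log\Delta\})$, with or without randomization.
\end{corollary}

\begin{proof}
Only the lower bound for arbitrary large $n$ needs a comment. Choose $m=\Theta(\min\{n,\log\Delta\})$ with $4m+2\le n$ and $4^m\le\sqrt\Delta$, and let $k=\lfloor n/(4m+2)\rfloor$. Add each leftover point as a further group that consists only of a head. The proofs above are unaffected, and the spread is $O(n^24^m)$, which is at most $\Delta$ for a suitable $c$.
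\end{proof}

\section{Concluding remarks}

The cost of an exact greedy permutation depends on the metric in a way that the cost of an approximate one does not. For unbounded spread it is near-linear under polyhedral norms and quadratic in doubling metrics. In Euclidean space it is $O(n^{2d/(d+1)+\eps})$, and at least that of Hopcroft's problem. The hard instances necessarily have very large spread, since for polynomial spread the $O(n\log n)$ bound of~\cite{HM06} applies.

We do not have an unconditional lower bound of order $n^{2d/(d+1)}$ in Euclidean space; none is known on the real RAM for Hopcroft's problem either. It would be interesting to find a reduction in the opposite direction, from greedy permutations to Hopcroft's problem. Another question is whether the factor $n^\eps$ can be removed, as Chan and Zheng~\cite{CZ22} removed the last extra factors for Hopcroft's problem. In both cases one difficulty is that each local query depends on the answers to the previous ones.

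\end{document}
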